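\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\FSexp}{\operatorname{FSexp}}
\newcommand{\Ndim}{\operatorname{Ndim}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\VecG}[2]{\mathrm{Vec}_{#1}^{#2}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}

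\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,font=\upshape,label=(\alph*)}

\begin{document}

\title{On equality in Frobenius--Schur exponent bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czenky, Plavnik and Schopieray showed that if the Frobenius--Schur exponent of a modular fusion category is a power of a prime $p$, then it is at most the norm of the global dimension for odd $p$, and at most four times that norm for $p=2$. We extend both bounds to arbitrary exponents and determine all modular fusion categories which attain them, without assuming pseudounitarity. They are built from cyclic pointed, Ising and Fibonacci categories and the categories $\C(\mathfrak{so}_5,9,q)_\ad$. This answers a question of those authors for all odd primes. We deduce the optimal bound for spherical fusion categories: the Frobenius--Schur exponent never exceeds the square of the norm of the global dimension.
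\end{abstract}

\maketitle

\section{Introduction}

The exponent of a finite group divides its order, and the two agree exactly for the groups with cyclic Sylow subgroups, which were described by H\"older, Burnside and Zassenhaus. For a modular fusion category $\C$, the role of the exponent is played by the Frobenius--Schur exponent $\FSexp(\C)$, the order of the $T$-matrix \cite{NS1}. The role of the order is played by $\Ndim(\C)$, the product of the distinct Galois conjugates of the global dimension $\dim(\C)$. Our aim is to prove the corresponding divisibility and to find all cases of equality.

The two integers have the same prime divisors \cite[Theorem 3.9]{BNRW}, and $\FSexp(\C)$ divides $\dim(\C)^{5/2}$ \cite[Theorem 5.1]{Etingof}. When $\FSexp(\C)$ is a power of a prime $p$, Czenky, Plavnik and Schopieray proved that $\FSexp(\C)\leq\Ndim(\C)$ for odd $p$ and $\FSexp(\C)\leq4\Ndim(\C)$ for $p=2$ \cite[Theorem 4.3]{CPS}. They listed the extremal categories of prime power exponent which are Galois conjugate to pseudounitary ones. They then asked whether, up to a change of spherical structure, the categories $\C(\mathfrak{so}_5,9,q)_\ad$ are the only other examples, or whether these belong to an infinite family.

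Our main result needs neither a prime power exponent nor pseudounitarity. Call a modular fusion category \emph{basic} if it is a product $\Pc\boxtimes\F\boxtimes\B$ of modular fusion categories of pairwise coprime dimensions, where
\begin{itemize}
\item $\Pc$ is pointed, with cyclic group of odd order,
\item $\F$ is trivial or nonpointed of global dimension $5$, and
\item $\B$ is trivial or nonpointed of global dimension $9$.
\end{itemize}
By work of Ostrik and Yu, a nontrivial $\F$ is a product of two Fibonacci categories and a nontrivial $\B$ is some $\C(\mathfrak{so}_5,9,q)_\ad$ (Example \ref{ex:exceptional}). The following combines Proposition \ref{prop:bound} with Theorems \ref{thm:odd} and \ref{thm:even}.

\begin{theorem*}
Let $\C$ be a modular fusion category.
\begin{enumerate}
\item If $\FSexp(\C)$ is odd, then it divides $\Ndim(\C)$. Equality holds if and only if $\C$ is a Fibonacci modular fusion category or is basic.
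\item In general $\FSexp(\C)$ divides $4\Ndim(\C)$. Equality holds if and only if $\C$ is the product of an Ising modular fusion category and a basic one.
\end{enumerate}
\end{theorem*}

For odd primes this settles the question of \cite{CPS}. There is no further infinite family, but the list proposed there must be enlarged by the categories $\F$.

\begin{corollary*}
Let $\C$ be a modular fusion category such that $\FSexp(\C)$ is a power of an odd prime and $\FSexp(\C)\geq\Ndim(\C)$. Then $\C$ is pointed with cyclic group, a Fibonacci category, a product of two Fibonacci categories of global dimension $5$, or one of the categories $\C(\mathfrak{so}_5,9,q)_\ad$.
\end{corollary*}

For spherical fusion categories of $2$-power exponent, \cite[Corollary 4.8]{CPS} gives $\FSexp(\C)\leq4\Ndim(\C)^2$, and it is left open there whether this bound is attained. It is not: the classification above lets us remove both the factor $4$ and the hypothesis on the exponent (Theorem \ref{thm:spherical}).

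\begin{theorem*}
Every spherical fusion category satisfies $\FSexp(\C)\leq\Ndim(\C)^2$. If $\FSexp(\C)$ is odd, equality holds if and only if $\C\simeq\VecG{G}{\omega}$ with $G$ cyclic of odd order and $\omega$ a generator of $H^3(G,\CC^\times)$.
\end{theorem*}

We study the modular representation one prime at a time. This factorization is also used in \cite{Sch-block} and in the classification of fusion categories of prime global dimension \cite{MSY}. The latter paper uses integrality at a prime and the orthogonality of Galois conjugates of the dimension vector, as we do. Section \ref{sec:local} shows that the factor at $p$ has denominators only at $p$. The argument rests on the congruence for indicators behind the Cauchy theorems of \cite{KSZ,BNRW}, and it allows the orbit count of \cite[Lemma 2.2]{CPS} to be carried out at each prime. In the extremal cases, traces from cyclotomic fields then produce very short elements of the Grothendieck ring, and these reveal the subcategories. This step is modelled on the blocks and exceptional characters of Brauer, Osima and Suzuki. Similar short elements appear for Haagerup--Izumi centers in \cite[Section 5]{GSY}.

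We do not classify the modular fusion categories of even exponent with $\Ndim(\C)\leq\FSexp(\C)<4\Ndim(\C)$. In particular, for $p=2$ the question of \cite{CPS} remains open when $\FSexp(\C)/\Ndim(\C)$ is $1$ or $2$.

\section{Preliminaries and notation}

\subsection{Fusion and modular fusion categories}\label{sec:fusion}

We work over $\CC$, and standard facts are taken from \cite{EGNO,DGNO}. Until Section \ref{sec:spherical}, $\C$ is a modular fusion category with set of simple objects $\Oc(\C)$, dimensions $d_X$ and twists $\theta_X$. We put
\[
D:=\dim(\C),\qquad N:=\FSexp(\C),\qquad d:=[\QQ(D):\QQ].
\]
Each $d_X$ is a nonzero real integer of $\QQ(\zeta_N)$, and $d_X^2$ divides $D$. For a fusion subcategory $\D$ with centralizer $C_\C(\D)$ we have $\dim(\D)\dim(C_\C(\D))=D$, and $\C\simeq\D\boxtimes C_\C(\D)$ if $\D$ is modular. Also $\C_\ad=C_\C(\C_\pt)$. If $D$ is an odd integer, then $\C$ has no invertible object of order $2$ and no faithful $C_2$-grading.

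Let $K$ be the Grothendieck ring of $\C$ and $V:=K\otimes\CC$, with the Hermitian form for which $\Oc(\C)$ is orthonormal. Let $M_z$ be multiplication by $z\in V$. With $S_{X,Y}:=\Tr(c_{Y,X^*}c_{X^*,Y})$, the matrix $s:=S/\sqrt D$ is symmetric and unitary. The characters of $K$ are $\psi_X(Y):=\overline{S_{Y,X}}/d_X$, and the Verlinde formula reads
\begin{equation}\label{eq:verlinde}
M_z=s\,\operatorname{diag}(\psi_X(z))\,s^{-1}.
\end{equation}
We have $\psi_\one=\dim$. Let $F$ be the simple object with $\psi_F=\FPdim$. Then $d_F^2=D/\FPdim(\C)\leq1$.

We need the generalized Frobenius--Schur indicators of \cite[Sections 2 and 5]{NS2}, specialized to $\Zc(\C)\simeq\C\boxtimes\C^{\mathrm{rev}}$. For $X,Y\in\Oc(\C)$ and $m\geq1$, there is an operator on $\Hom(X,Y^{\otimes m})$ whose $m$th power is $\theta_X^{-1}$ and whose trace is $\nu_m^X(Y)$, where
\begin{equation}\label{eq:nu}
\nu_m^X(z):=\frac1D\sum_{U,W\in\Oc(\C)}S_{X,U}\,d_W\,(\theta_U/\theta_W)^m\,(M_z)_{U,W}\qquad(z\in V).
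\end{equation}

\begin{lemma}\label{lem:descent}
Let $\C$ be graded by $C_p$. Suppose that the simple objects $Y$ of the trivial component satisfy $\theta_Y^{N_0}=1$ and $d_Y\in\QQ(\zeta_{N_0})$. Then $d_X^p\in\QQ(\zeta_{N_0})$ and $\theta_X^pd_X\in\QQ(\zeta_{pN_0})$ for all $X\in\Oc(\C)$.
\end{lemma}

\begin{proof}
The object $X^{\otimes p}$ lies in the trivial component, which gives the first claim. Its automorphism $\theta_Xc_{X,X^{\otimes(p-1)}}$ has categorical trace $\theta_X^pd_X$, and its $p$th power is the twist of $X^{\otimes p}$. So it acts on each $\Hom(Y,X^{\otimes p})$ with eigenvalues that are $p$th roots of $\theta_Y$. This gives the second claim.
\end{proof}

\subsection{Galois action and number theory}

Let $\gamma$ be a cube root of $D^{-1/2}\sum_Xd_X^2\theta_X$, let $t:=\gamma^{-1}T$, and let $n$ be the order of $t$. Sending $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto s$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto t$ defines a unitary representation $\rho$ of $\SL(\ZZ)$ on $V$. By \cite[Theorem II]{DLN}, $N$ divides $n$, and $\rho$ factors through $\SL(\ZZ/n\ZZ)$ with entries in $\QQ(\zeta_n)$. Moreover, for $a\in(\ZZ/n\ZZ)^\times$ and $\sigma_a\colon\zeta_n\mapsto\zeta_n^a$,
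\begin{equation}\label{eq:galois}
\sigma_a\,\rho\begin{pmatrix}x&y\\z&w\end{pmatrix}=\rho\begin{pmatrix}x&ay\\a^{-1}z&w\end{pmatrix},
\end{equation}
and $G_a:=\rho(\operatorname{diag}(a^{-1},a))$ is a signed permutation matrix. Precisely, $G_aX=\pm\hs_a(X)$, where $\psi_{\hs_a(X)}=\sigma_a\circ\psi_X$.

For a nonzero cyclotomic integer $\beta$, the average of the conjugates of $|\beta|^2$ is at least $1$, with equality only if $\beta$ is a root of unity. We write $\varphi$ for Euler's function.

\subsection{Examples}

\begin{example}\label{ex:pointed}
A pointed modular fusion category with group $A$ of odd order has Frobenius--Schur exponent $\exp(A)$. For any finite group $G$, $\FSexp(\VecG{G}{\omega})$ divides $|G|^2$, with equality exactly when $G$ is cyclic and $\omega$ generates $H^3(G,\CC^\times)$ \cite[Example 2.3]{CPS}.
\end{example}

\begin{example}\label{ex:ising}
A self-dual simple object of Frobenius--Perron dimension $\sqrt2$ generates an Ising subcategory. Every braiding on an Ising category is nondegenerate, and the global dimension and Frobenius--Schur exponent are $4$ and $16$ \cite[Appendix B]{DGNO}.
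\end{example}

\begin{example}\label{ex:exceptional}
Fibonacci modular fusion categories have $D=(5\pm\sqrt5)/2$ and $N=5$. A nonpointed modular fusion category with $D=5$ is a product of two of them, one of each dimension \cite[Example 5.1.2]{Ostrik}. The nonpointed modular fusion categories with $D=9$ are the rank $6$ categories $\C(\mathfrak{so}_5,9,q)_\ad$ \cite[Section 4.2]{Yu}, which have $N=9$ \cite[Example 2.5]{CPS}. Thus every basic category has $N=D$.
\end{example}

\section{Arbitrary Frobenius--Schur exponent}\label{sec:local}

Fix a prime $p$ and a prime $\pp$ above it in the ring of algebraic integers, with valuation $v$ normalized by $v(p)=1$. Congruences are modulo $\pp$ unless stated otherwise. Put $\delta:=v(D)$, and let $q=p^k$ be the $p$-part of $n$.

The decomposition $\SL(\ZZ/n\ZZ)=\SL(\ZZ/q\ZZ)\times\SL(\ZZ/\frac nq\ZZ)$ gives commuting factorizations $s=s_ps_{p'}$ and $t=t_pt_{p'}$. By \eqref{eq:galois}, the two factors of $\rho$ have entries in $\QQ(\zeta_q)$ and $\QQ(\zeta_{n/q})$ respectively. Let $\tau_X$ be the diagonal entry of $t_p$ at $X$, and view $\Gamma:=(\ZZ/q\ZZ)^\times$ as a factor of $(\ZZ/n\ZZ)^\times$. For $a\in\Gamma$,
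\begin{equation}\label{eq:localgalois}
\sigma_a(s_p)=s_pG_a=G_a^{-1}s_p,\qquad\tau_{\hs_a(X)}=\tau_X^{a^2}.
\end{equation}
Taking $a=-1$ gives $\overline{s_p}=s_p^{-1}$, so $s_p$ is symmetric.

For $k\geq1$, call $X$ \emph{primitive} if $\tau_X$ has order $q$. A \emph{class} is a set $\kappa=\{\tau_X^{a^2}:a\in\Gamma\}$ with $X$ primitive. It has $\varphi(q)/2$ elements for odd $p$, and $q/8$ elements if $8\mid q$. Put $u:=t_p^{q/p}$ and $\bar u:=s_p^{-1}us_p$. If $k\geq2$, multiplying matrices modulo $q$ shows that
\begin{equation}\label{eq:conj}
t_p\bar ut_p^{-1}=\bar u\,G_{1+q/p}\,u,
\end{equation}
and that the three factors on the right commute. If $p$ is odd and $k\geq2$, then $G_{1+q/p}$ moves every primitive object, so $u$ is not a scalar.

\begin{lemma}\label{lem:frobenius}
Let $z\in K\otimes\overline\QQ$. If $M_z$ commutes with $t_p$ and has $\pp$-integral eigenvalues, then $z$ has $\pp$-integral coefficients.
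\end{lemma}

\begin{proof}
Otherwise some multiple $y=\sum y_YY$ of $z$ is $\pp$-integral and nonzero modulo $\pp$, while all eigenvalues of $M_y$ have positive valuation. Then $y^m\equiv0$ for all large $m$. Choose such an $m$ which is a power of $p$ and is congruent to $1$ modulo $n/q$.

Taking the trace of the $m$th power of the operator defining $\nu_m^X(Y)$ gives $\dim\Hom(X,Y^{\otimes m})\equiv\theta_X\nu_m^X(Y)^m$. Since $y^m\equiv\sum y_Y^mY^m$, the coefficient of $X$ in $y^m$ is congruent to $\theta_X\nu_m^X(y)^m$.

If $(M_y)_{U,W}\neq0$, then $\tau_U=\tau_W$, so $(\theta_U/\theta_W)^m=\theta_U/\theta_W$. Hence \eqref{eq:nu} gives $\nu_m^X(y)=\nu_1^X(y)=\theta_X^{-1}y_X$. It follows that $y_X\equiv0$ for all $X$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:integral}
The matrices $s_{p'}^{\pm1}$ are $\pp$-integral. The entries of $s_p$ lie in $\ZZ[1/p,\zeta_q]$, and their least valuation is $-\delta/2$, attained in the column $s_p\one$. Consequently $v(\Ndim(\C))=d\delta$.
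\end{proposition}

\begin{proof}
By \eqref{eq:verlinde}, $s_{p'}t_{p'}s_{p'}^{-1}=st_{p'}s^{-1}$ is a multiplication operator. It has finite order and commutes with $t_p$, so it is $\pp$-integral by Lemma \ref{lem:frobenius}. Together with $t_{p'}$ it generates the finite group $\rho(\SL(\ZZ/\frac nq\ZZ))$, which is therefore $\pp$-integral. Applying this at every other prime shows that $s_p$ has entries in $\ZZ[1/p,\zeta_q]$.

The matrix $S$ is integral and $S_{\one,\one}=1$. So $\sqrt D\,s_p=s_{p'}^{-1}S$ is $\pp$-integral, and its column at $\one$ is nonzero modulo $\pp$. As $\QQ(\zeta_q)$ has only one prime above $p$, the number $\delta$ does not depend on $\pp$. This gives the last claim.
\end{proof}

Let $B:=\{X\in\Oc(\C):\psi_X\equiv\psi_\one\text{ on }K\}$. For a set $O$ of simple objects, $P_O$ denotes the coordinate projection onto its span.

\begin{lemma}\label{lem:block}
The matrix $s_p$ commutes with $P_B$. There is a $\pp$-unit $\eta$ such that $\sqrt D\,(s_p)_{X,Y}\equiv\eta\,d_Xd_Y$ for all $X,Y\in B$.
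\end{lemma}

\begin{proof}
Choose $z\in K$ for each pair $X\in B$, $Y\notin B$ with $\psi_X(z)\not\equiv\psi_Y(z)$. Interpolation with these elements shows that the idempotent $e$ with $M_e=sP_Bs^{-1}$ is $\pp$-integral. By Proposition \ref{prop:integral}, the matrix
\[
Q:=s_pP_Bs_p^{-1}=s_{p'}^{-1}M_es_{p'}
\]
has entries in $\ZZ[\zeta_q]$. All its Galois conjugates are orthogonal projections, so its diagonal entries are $0$ or $1$, and $Q$ is diagonal. Hence $P_B$ commutes with $s_p^{-1}t_ps_p$ as well as with $t_p$. These two matrices generate $\rho(\SL(\ZZ/q\ZZ))$, which proves the first claim.

For $X\in B$ we have $SX\equiv d_XS\one$. Multiplying by $s_{p'}^{-1}$ gives $\sqrt D\,s_pX\equiv d_X\sqrt D\,s_p\one$. As $s_p$ is symmetric, the stated congruence holds with $\eta:=\sqrt D\,(s_p)_{\one,\one}$. This is a unit because $\sqrt D\,s_p\one\not\equiv0$.
\end{proof}

For an eigenvalue $\zeta$ of $t_p$, let $P_\zeta$ be the projection onto its eigenspace. Since $s_p^2$ is central, $s_p^{-1}P_\zeta s_p=sP_\zeta s^{-1}$. So
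\[
e_\zeta:=s_p^{-1}P_\zeta s_p\one
\]
is the idempotent of $V$ with $\psi_X(e_\zeta)=1$ exactly when $\tau_X=\zeta$. The $e_\zeta$ are pairwise orthogonal, and $\sigma_a(e_\zeta)=e_{\zeta^{a^2}}$ by \eqref{eq:localgalois}. Their coefficients lie in $\ZZ[1/p,\zeta_q]$ and have valuation at least $-\delta$. Put
\[
\mu(\zeta):=\langle e_\zeta,\one\rangle=\|e_\zeta\|^2=\|P_\zeta s_p\one\|^2=\sum_{\tau_X=\zeta}d_X^2/D>0 .
\]
These numbers sum to $1$. For a class $\kappa$, the numbers $\mu(\zeta)$ with $\zeta\in\kappa$ are Galois conjugate, and their geometric mean is at least $p^{-\delta}$. Therefore
\begin{equation}\label{eq:count}
|\kappa|\,p^{-\delta}\leq\mu(\kappa):=\sum_{\zeta\in\kappa}\mu(\zeta)\leq1,
\end{equation}
and $\mu(\kappa)=1$ only if every $\tau_X$ lies in $\kappa$.

\begin{proposition}\label{prop:bound}
If $p$ is odd and divides $N$, then $v(N)\leq k<\delta+1$. If $p=2$, then $v(N)<\delta+3$. Hence $N$ divides $4\Ndim(\C)$, and the odd part of $N$ divides $\Ndim(\C)$.
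\end{proposition}

\begin{proof}
We have $v(N)\leq k$ because $N\mid n$. For $p\geq5$ the claim is immediate from \eqref{eq:count}. For $p=3$, \eqref{eq:count} gives $k\leq\delta+1$, and equality would make $u$ a scalar. This is impossible for $k\geq2$ by \eqref{eq:conj}, and for $k=1$ because $3\mid N$.

For $p=2$ we may assume $k\geq3$. Then \eqref{eq:count} gives $k\leq\delta+3$. If $\mu(\kappa)=1$, as happens when $k=\delta+3$, then $t_2^{q/8}$ is a scalar and $v(N)\leq k-3\leq\delta$.

The last assertion follows because $v(\Ndim(\C))=d\delta$ is an integer not less than $\delta$.
\end{proof}

\section{Odd Frobenius--Schur exponent}

\begin{theorem}\label{thm:odd}
Let $\C$ be a modular fusion category with $\FSexp(\C)$ odd. Then $\FSexp(\C)=\Ndim(\C)$ if and only if $\C$ is a Fibonacci modular fusion category or is basic.
\end{theorem}

The proof is completed in Section \ref{sec:integral}. Until then we assume that $N=D$ is an odd integer, and we fix a prime $p$ dividing it.

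\subsection{Short elements of the Grothendieck ring}

By Proposition \ref{prop:bound}, $k=\delta$. If $q=3$, we choose $\gamma$ so that $\tau_\one=1$. Let $\lambda\in\QQ(\zeta_p)$ be a square root of $q$ or of $-q$, and put
\[
R:=\lambda s_p,\qquad\alpha:=R\one,\qquad\tilde G_a:=\frac{\sigma_a(\lambda)}{\lambda}\,G_a\quad(a\in\Gamma).
\]
Then $R$ is a symmetric matrix over $\ZZ[\zeta_q]$ with $RR^*=q$, and $\sigma_a(R)=R\tilde G_a=\tilde G_a^{-1}R$. In particular $\sigma_a(\alpha_X)=\pm\alpha_{\hs_a(X)}$. Every eigenvalue of $t_p$ occurs on the support of $\alpha$, since $\mu(\zeta)>0$. The entry $\alpha_\one$ is a $\pp$-unit by Lemma \ref{lem:block}.

From now on \emph{orbit} means $\Gamma$-orbit. The stabilizer of a primitive object lies in $\{\pm1\}$, so a primitive orbit has $\varphi(q)$ or $\varphi(q)/2$ elements. Let $h$ be the size of the orbit of $\one$, and let $L$ be the field generated by the entries of $\alpha$.

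\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item\label{f:orth} $[L:\QQ]=h$, and the $h$ Galois conjugates of $\alpha$ are pairwise orthogonal. So the average of $\alpha$ over a subgroup of $\Gal(L/\QQ)$ of order $e$ has squared norm $q/e$.
\item\label{f:span} $1$ is a $\QQ$-linear combination of the $\alpha_X$ with $\tau_X=\tau_\one$. Also $\dim(\tilde G_a\one)=1$ for all $a\in\Gamma$.
\item\label{f:FP} If $\hs_a$ fixes $\one$, then it fixes $F$. So if $\one$ or $F$ is primitive, then $\varphi(q)/2$ divides $h$.
\item\label{f:trace} Let $O$ be a primitive orbit, and let $\beta_X\in(1-\zeta_p)\ZZ[\zeta_q]$, for $X\in O$, satisfy $\beta_{\hs_a(X)}=\sigma_a(\beta_X)$. Then $\sum_{X\in O}\beta_X\in q\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{f:orth} We have $\sigma_a(\alpha)=R\tilde G_a\one$. This is orthogonal to $\alpha$ if $\hs_a$ moves $\one$. Otherwise it is $\pm\alpha$, and the sign is $+$ because $\sigma_a(\alpha_\one)\equiv\alpha_\one\not\equiv0$.

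\ref{f:span} The number $\lambda/\sqrt D$ has a rational square of valuation $0$, so it is fixed by $\Gamma$ and lies in $\QQ(\zeta_{n/q})$. It equals $\sum_X(s_{p'})_{\one,X}\alpha_X$, and only objects with $\tau_X=\tau_\one$ contribute, since $s_{p'}$ commutes with $t_p$. The first claim follows from the linear disjointness of $\QQ(\zeta_q)$ and $\QQ(\zeta_{n/q})$. For the second, compare the coefficients of $\one$ in $\lambda s\tilde G_a\one=\sigma_a(\lambda s\one)$.

\ref{f:FP} Apply $\sigma_a(s)=G_a^{-1}s$ to $\FPdim(Y)=s_{Y,F}/s_{\one,F}$. If $\hs_a$ fixes $\one$, this gives $\sigma_a(\FPdim(Y))=\pm\FPdim(\hs_a(Y))$. Thus $\FPdim(\hs_a(Y))\leq\FPdim(Y)$ for all $Y$, and equality holds because $\hs_a$ is a permutation. The signs in $\sigma_a(\FPdim(Y))=\pm\FPdim(Y)$ define a $C_2$-grading, which must be trivial. So $\sigma_a$ fixes $\psi_F$.

\ref{f:trace} The trace from $\QQ(\zeta_q)$ of a $q$th root of unity is $q-q/p$ if its order is $1$, is $-q/p$ if its order is $p$, and is $0$ otherwise. So the trace of $\beta_X$ is divisible by $q$. The sum is a rational integer equal to this trace or to half of it, and $q$ is odd.
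\end{proof}

Given a class $\kappa$ and $\zeta\in\kappa$, define $f(\zeta^{a^2}):=2-\zeta_p^a-\zeta_p^{-a}$, and let $f=0$ outside $\kappa$. Put
\[
A:=\sum_{\xi\in\kappa}f(\xi)e_\xi,\qquad\text{so that}\quad\psi_X(A)=f(\tau_X).
\]
The coefficient of $Y$ in $A$ is $q^{-1}\sum_Xf(\tau_X)\overline{R_{X,Y}}\alpha_X$. So $A\in K$ by Lemma \ref{lem:facts}\ref{f:trace}. Since $\sum_\kappa f=q$ and $\sum_\kappa f^2=3q$,
\begin{equation}\label{eq:A}
\langle A,\one\rangle=j\quad\text{and}\quad\|A\|^2=3j\qquad\text{whenever $\mu$ has the constant value $j/q$ on $\kappa$.}
\end{equation}

\subsection{Irrational dimensions}

\begin{lemma}\label{lem:irrational}
Suppose $h>1$. Then $\one$ is primitive, $(q,h)$ is $(5,2)$ or $(9,3)$, and there is a primitive orbit $O'$ of size $h$ on which $\alpha$ takes the values $\pm1$.
\end{lemma}

\begin{proof}
We first choose an element $\sigma\in\Gal(L/\QQ)$. If $p\nmid h$, then $L\subset\QQ(\zeta_p)$, and we let $\sigma$ be a generator. If $p^i$ exactly divides $h$ with $i\geq1$, then $L\subset\QQ(\zeta_{p^{i+1}})$, and we let $\sigma$ be induced by $\sigma_{1+p^i}$. The order $e$ of $\sigma$ is $h$ in the first case and $p$ in the second. In both cases $\sigma\alpha\equiv\alpha$ modulo $1-\zeta_p$. Let $a\in\Gamma$ induce $\sigma$, and put $w:=\one-\tilde G_a\one$. Then $\|w\|^2=2$ and $Rw=\alpha-\sigma\alpha$.

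\emph{Step 1: for every primitive orbit $O$, the vector $Rw$ vanishes on $O$ or is supported on $O$.} The coefficient of $Y$ in $w':=R^{-1}P_ORw$ is
\[
q^{-1}\sum_{X\in O}\overline{R_{X,Y}}\,(\alpha_X-\sigma\alpha_X),
\]
which is an integer by Lemma \ref{lem:facts}\ref{f:trace}. So $w'$ and $w-w'$ are orthogonal elements of $K$. If both were nonzero, one of them would be $\one$. Then $\alpha$ would be a coordinate projection of $\alpha-\sigma\alpha\equiv0$, although $\alpha_\one$ is a $\pp$-unit.

\emph{Step 2: if $Rw$ is supported on primitive objects, then $\one$ is primitive.} In this case $sw$ is also supported on primitive objects, since $s_{p'}$ commutes with $t_p$. If $F$ were not primitive, then $(sw)_F=0$ would give $\FPdim(\hs_a(\one))=1$. The self-dual object $\hs_a(\one)$ would then be invertible of order $2$, which is impossible. So $F$ is primitive and $\varphi(q)/2$ divides $h$.

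The vector $w$ lies in the kernel $W$ of $1+\bar u+\dots+\bar u^{p-1}$. Suppose $\one$ is not primitive. We obtain a contradiction by finding $0\neq w_1\in W$ with $\langle\bar u^jw_1,w_1\rangle=0$ for $0<j<p$.

If $k=1$, take $w_1=w$, which is fixed by $t_p$. By the Bruhat decomposition, $\langle\bar u^jw,w\rangle=\langle G_bs_pw,w\rangle$ for some $b\in\Gamma$. This vanishes because $G_bs_pw$ is supported on primitive objects and $w$ on nonprimitive ones.

If $k\geq2$, then $p^{k-1}$ divides $h$, so we may take $a=1+q/p$, and $w=\one-G_a\one$. Let $w_1$ be a nonzero component of $w$ in an eigenspace of $G_a$. Its eigenvalue $\omega$ is a primitive $p$th root of unity. The vector $w_1$ lies in $W$, is an eigenvector of $t_p$, and is fixed by $u$. So \eqref{eq:conj} gives $\langle\bar u^jw_1,w_1\rangle=\omega^j\langle\bar u^jw_1,w_1\rangle$, as required.

\emph{Step 3: there is a primitive orbit $O'$ on which $\alpha$ is nonzero and fixed by $\sigma$.} Suppose not. By Step 1, exactly one primitive orbit $O$ meets the support of $\alpha$, and $\sigma\alpha=\alpha$ outside $O$. By Step 2, $\one\in O$. The only $X\in O$ with $\tau_X=\tau_\one$ are $\one$ and $\hs_{-1}(\one)$, so Lemma \ref{lem:facts}\ref{f:span} gives $r\alpha_\one+r'\overline{\alpha_\one}=1$ with $r,r'\in\QQ$. Adding the complex conjugate equation shows that $\alpha_\one+\overline{\alpha_\one}\in\QQ$.

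Hence $\alpha+\overline\alpha$ is fixed by $\sigma$, both on $O$ and outside it. As the conjugates of $\alpha$ are linearly independent, $\sigma$ is complex conjugation. So $h=2$ and $L$ is imaginary. Since $\varphi(q)/2$ divides $h$, this forces $q=3$. But for $q=3$ we chose $\tau_\one=1$, a contradiction.

\emph{Step 4.} The average of $\alpha$ over $\langle\sigma\rangle$ agrees with $\alpha$ on $O'$, so
\begin{equation}\label{eq:weight}
q/e\geq\|P_{O'}\alpha\|^2\geq|O'|\geq\varphi(q)/2 .
\end{equation}
Therefore $e=h=2$, or $e=p=3$.

Let $e=p=3$. Then \eqref{eq:weight} is a chain of equalities. So the entries of $\alpha$ on $O'$ are roots of unity. They equal $\pm1$, because $\hs_{-1}$ fixes each object of $O'$. Moreover the average of $\alpha$ over $\langle\sigma\rangle$ is exactly $P_{O'}\alpha$. This vector is rational, so $h=3$ by Lemma \ref{lem:facts}\ref{f:orth}. Averaging the relation in Lemma \ref{lem:facts}\ref{f:span} over $\langle\sigma\rangle$ shows that $\tau_X=\tau_\one$ for some $X\in O'$. Thus $\one$ is primitive, and $q=9$ by Lemma \ref{lem:facts}\ref{f:FP}.

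Let $e=h=2$. Then $\alpha$ is rational on $O'$. As $q/2<\varphi(q)$, \eqref{eq:weight} forces $|O'|=\varphi(q)/2$ and $\alpha=\pm1$ on $O'$. If $\one$ is primitive, then $q=5$ and we are done.

Suppose finally that $e=h=2$ and $\one$ is not primitive. By Steps 1 and 2, $Rw$ vanishes on all primitive objects. There is then no room in \eqref{eq:weight} for a second primitive orbit in the support of $\alpha$. So $\mu=1/q$ on the class $\kappa$ of $O'$, and \eqref{eq:A} gives $\langle A,\one\rangle=1$ and $\|A\|^2=3$. Also $\langle A,w\rangle=\langle f(t_p)s_p\one,s_pw\rangle=0$. Hence
\[
A=\one+\tilde G_a\one\pm Y
\]
for a simple object $Y$. Now $\dim(A)=f(\tau_\one)=0$ and $\dim(\tilde G_a\one)=1$, so $d_Y=\pm2$. This contradicts the fact that $d_Y^2$ divides the odd integer $D$.
\end{proof}

\begin{lemma}\label{lem:split}
If $h>1$, then $\C$ contains a nonpointed modular fusion subcategory of global dimension $q\in\{5,9\}$.
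\end{lemma}

\begin{proof}
Let $O'$ be as in Lemma \ref{lem:irrational}, with class $\kappa$. We have $L=\QQ(\zeta_q)^+$, and the part of $\alpha$ outside $O'$ has squared norm $q-h$.

If $q=5$, write the entries outside $O'$ as $(x+y\sqrt5)/2$ with $x\equiv y\pmod2$. Lemma \ref{lem:facts}\ref{f:orth} gives $\sum x^2=2$, and then $\sum y^2=2$. So there are exactly two nonzero entries, both of the form $(\pm1\pm\sqrt5)/2$.

If $q=9$, the entries outside $O'$ have trace $0$, again by Lemma \ref{lem:facts}\ref{f:orth}. So they have the form $xc_1+yc_2$ with $x,y\in\ZZ$, where $c_j:=\zeta_9^j+\zeta_9^{-j}$. The conjugates of the square of such an entry have average $2(x^2-xy+y^2)$, and a nonzero entry belongs to an orbit of size at least $3$. As $q-h=6$, there are exactly three nonzero entries, each of the form $\pm c_1$, $\pm c_2$ or $\pm c_4$.

In both cases the support of $\alpha$ is $O'\cup O$ for an orbit $O$ of size $h$. The entries on $O$ are irrational units.

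We claim that $O$ is primitive and that its class is not $\kappa$. The relation $s_p^{-1}t_ps_p=t_p^{-1}s_p^{-1}t_p^{-1}$ gives
\begin{equation}\label{eq:gauss}
\sum_X|\alpha_X|^2\tau_X=\lambda\,\tau_\one^{-2}\,\overline{\alpha_\one}.
\end{equation}
Suppose $O$ is not primitive. Then $\one\in O'$, so the right side has absolute value $\sqrt q$. The left side is $3+\zeta+\zeta^{-1}$ with $\zeta\in\kappa$ if $q=5$, and it has absolute value $6$ if $q=9$. Both are impossible.

Suppose $O$ has class $\kappa$. If $q=9$, then $u$ is a scalar, contrary to \eqref{eq:conj}. If $q=5$, the left side of \eqref{eq:gauss} is $\frac52(\zeta+\zeta^{-1})\pm\frac{\sqrt5}2(\zeta-\zeta^{-1})$. This has valuation $3/4$, whereas the right side has valuation $1/2$. The claim follows.

Thus the $\tau_X$ with $X\in O'\cup O$ are distinct. By Lemma \ref{lem:facts}\ref{f:span}, $\alpha_\one$ is rational, so $\one\in O'$.

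Next we show that the span $W$ of $O'\cup O$ is stable under $s_p$. For $X\in O'$, the vector $RX$ is a conjugate of $\pm\alpha$, so it lies in $W$. Let $X\in O$. By symmetry of $R$, the entries of $RX$ on $O'$ are the conjugates of $\alpha_X$ up to sign, and they contribute $q-h$ to $\|RX\|^2=q$. Its $h$ entries on $O$ are nonzero by Lemma \ref{lem:block}, because the entries of $\alpha$ on $O$ are units. Averaging $\|RX\|^2=q$ over $\Gamma$ shows that $RX$ has no other nonzero entries.

As the $\tau_X$ are distinct on the support of $\alpha$, the vectors $P_\zeta\alpha$ span $W$. So the idempotents $e_\zeta$ span $s_p^{-1}W=W$, and $W$ is a subalgebra of $V$. Hence $O'\cup O$ is the set of simple objects of a fusion subcategory $\D$.

The compression of $s_{p'}$ to $W$ commutes with $t_p|_W$, so it is diagonal. It commutes with $R|_W$, whose column $\alpha$ has no zero entry, so it is a scalar. Therefore the $S$-matrix of $\D$ is $\alpha_\one^{-1}R|_W$. It follows that $\D$ is modular of global dimension $q$ and has objects of irrational dimension.
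\end{proof}

\subsection{Integer dimensions}\label{sec:integral}

\begin{lemma}\label{lem:pointed}
If $N=D$ is odd and $h=1$ at every prime dividing $N$, then $\C$ is pointed with cyclic group.
\end{lemma}

\begin{proof}
The hypothesis on $h$ says that all $d_X$ are integers. Then $d_F^2=1$, so $\C$ is pseudounitary, and $d_X=\FPdim(X)$ because $\C$ has no faithful $C_2$-grading. Being integral of odd dimension, $\C$ has no self-dual simple object other than $\one$ \cite[Corollary 8.2]{NS1}. By Example \ref{ex:pointed} it suffices to show that $\C$ is pointed, which we do by induction on $D$.

Fix $p\mid D$ and a class $\kappa$. The object $\one$ is not primitive, by Lemma \ref{lem:facts}\ref{f:FP} and our choice of $\gamma$. The entries of $\alpha$ are integers, and $\alpha_{X^*}=\alpha_X$ since the duality $s^2$ is central. So $\mu=j/q$ on $\kappa$ for an even integer $j>0$, and $\mu(\kappa)\leq1$ forces $j=2$.

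By \eqref{eq:A}, the element $2\cdot\one-A$ is orthogonal to $\one$ and has squared norm $2$. It is self-dual and has dimension $2$. So it equals $g+g^*$ for an invertible object $g$, and the eigenvalues of $A$ show that $g$ has order $p$.

If $\langle g\rangle$ is modular, then $\C\simeq\langle g\rangle\boxtimes\C'$ and $D=\lcm(p,\FSexp(\C'))$. By Proposition \ref{prop:bound}, $\FSexp(\C')=D/p=\dim(\C')$, and we conclude by induction.

Otherwise $\langle g\rangle$ is Tannakian. Its centralizer $\D$ is the trivial component of a $C_p$-grading of $\C$. It is also the $C_p$-equivariantization of an integral modular fusion category $\C^0$ of dimension $D/p^2$, with the same twists \cite[Section 4.4]{DGNO}. Lemma \ref{lem:descent} shows that $N$ divides $p^2\FSexp(\C^0)$. So $\FSexp(\C^0)=\dim(\C^0)$ by Proposition \ref{prop:bound}, and by induction $\C^0$ is pointed with cyclic group.

Every isometry of a nondegenerate quadratic form on a cyclic group of odd order has order at most $2$. Thus $C_p$ fixes all simple objects of $\C^0$, and $\D$ is pointed. Then $\C_\ad=C_\C(\C_\pt)\subset C_\C(\D)=\langle g\rangle$. So for simple $X$, the object $X\otimes X^*$ is the sum of the elements of a subgroup of $\langle g\rangle$, and $d_X^2\in\{1,p\}$. As $d_X$ is an integer, $X$ is invertible.
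\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
The listed categories satisfy $N=\Ndim(\C)$ by Example \ref{ex:exceptional}. Conversely, let $N=\Ndim(\C)$ be odd.

Suppose $d\geq2$, and let $p\mid N$. Proposition \ref{prop:bound} gives $d\delta=v(N)\leq k<\delta+1$. Hence $\delta<1$, $k=1$ and $\delta=1/d$. By \eqref{eq:count}, $(p-1)/2\leq\sqrt p$, so $p\leq5$. If $p=3$, then $\delta/2$ is the valuation of an element of $\QQ(\zeta_3)$, so $\delta\in\ZZ$, which is false. Thus $N=5$, and $\C$ is a Fibonacci category by \cite[Theorem 4.3(a)]{CPS}.

Now let $d=1$. If $h=1$ at every prime dividing $N$, apply Lemma \ref{lem:pointed}. Otherwise Lemma \ref{lem:split} gives $\C\simeq\D\boxtimes\C'$, where $\D$ is nonpointed of dimension $q\in\{5,9\}$ and $\dim(\C')=D/q$ is prime to $q$. Then $\FSexp(\C')=\dim(\C')$. So $\C'$ is basic by induction, and hence so is $\C$.
\end{proof}

\section{Even Frobenius--Schur exponent}

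In this section $p=2$. Suppose $8\mid q$, and fix a class $\kappa$ and $\zeta\in\kappa$. Since $\sigma_a(e_\zeta)=e_{\zeta^{a^2}}$, the coefficients of $e_\zeta$ lie in $E:=\QQ(\zeta_{q/2})^+$. This field has degree $q/8$, and its embeddings correspond to the elements of $\kappa$. Its ring of integers has a basis consisting of $1$ and the numbers $\zeta_{q/2}^j+\zeta_{q/2}^{-j}$ with $0<j<q/8$. The latter have trace $0$ and lie in $\pp$. So for every integer $\beta$ of $E$,
\begin{equation}\label{eq:trace2}
\tfrac8q\Tr_{E/\QQ}(\beta)\in\ZZ\qquad\text{and}\qquad\tfrac8q\Tr_{E/\QQ}(\beta)\equiv\beta .
\end{equation}

\subsection{Modular fusion categories}

\begin{theorem}\label{thm:even}
A modular fusion category satisfies $\FSexp(\C)=4\Ndim(\C)$ if and only if it is the product of an Ising modular fusion category and a basic one.
\end{theorem}

\begin{proof}
Such products satisfy the equality by Examples \ref{ex:ising} and \ref{ex:exceptional}. Conversely, the equality gives $k\geq v(N)=d\delta+2\geq\delta+2$. As $v(N)\leq5\delta/2$ by \cite[Theorem 5.1]{Etingof}, we get $k\geq4$, so $\sqrt2\in E$. Also $\mu(\kappa)<1$, since otherwise $v(N)\leq\delta$ as in the proof of Proposition \ref{prop:bound}.

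The coefficients of $\frac q4e_\zeta$ are integers of $E$, because $\delta\leq k-2$. By \eqref{eq:trace2}, the coefficientwise trace
\[
z:=\Tr_{E/\QQ}(\sqrt2\,e_\zeta)
\]
lies in $K$. It satisfies $0<\|z\|^2=2\mu(\kappa)<2$, so $z=\pm X$ for a simple object $X$. All $\psi_Y(X)$ lie in $\{0,\pm\sqrt2\}$. So $X$ is self-dual of Frobenius--Perron dimension $\sqrt2$, and $\C\simeq\I\boxtimes\C'$ with $\I$ an Ising modular fusion category.

Put $\delta':=v(\dim(\C'))=\delta-2$. If $\delta'>0$, then $v(N)\geq\delta'+4>4$. This forces $v(\FSexp(\C'))\geq\delta'+4$, contrary to Proposition \ref{prop:bound}. So $\Ndim(\C')$ and $\FSexp(\C')$ are odd, and our hypothesis reads
\[
16\FSexp(\C')=4^{d+1}\Ndim(\C').
\]
Therefore $d=1$ and $\FSexp(\C')=\dim(\C')$, and $\C'$ is basic by Theorem \ref{thm:odd}.
\end{proof}

\subsection{Arbitrary spherical fusion categories}\label{sec:spherical}

Let $\C$ now be a spherical fusion category. We apply all the notation above to the modular fusion category $\Zc(\C)$, for which $N=\FSexp(\C)$, $D=\dim(\C)^2$ and $\Ndim(\Zc(\C))=\Ndim(\C)^2$ \cite[Section 2.1]{CPS}. We take $\gamma=1$, so that $n=N$ and $\one$ is not primitive at any prime. The vector $\ell:=\sum_X\dim\Hom_\C(X,\one)\,X$, summed over the simple objects of $\Zc(\C)$, is fixed by $\rho$ \cite[Section 5]{NS2}.

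\begin{theorem}\label{thm:spherical}
Every spherical fusion category $\C$ satisfies $\FSexp(\C)\leq\Ndim(\C)^2$. If $\FSexp(\C)$ is odd, equality holds if and only if $\C\simeq\VecG{G}{\omega}$ with $G$ cyclic of odd order and $\omega$ a generator of $H^3(G,\CC^\times)$.
\end{theorem}

\begin{proof}
For odd $N$ the inequality is Proposition \ref{prop:bound}. If equality holds, then $\Zc(\C)$ is not a Fibonacci category, as $5$ is not a square. So $N=D$ by Theorem \ref{thm:odd}. Since $\one$ is never primitive, Lemmas \ref{lem:irrational} and \ref{lem:pointed} show that $\Zc(\C)$ is pointed. Then $\C$ is pointed, and Example \ref{ex:pointed} finishes the odd case.

Now suppose that $N>\Ndim(\C)^2$. The odd part of $N$ divides $\Ndim(\C)^2$, so $k=v(N)\geq d\delta+1$. If $d\geq2$, then $2\delta+1\leq k\leq5\delta/2$. This gives $\delta\geq2$ and $k\geq\delta+3$, contrary to Proposition \ref{prop:bound}. Hence $\dim(\C)=2^rm$ with $m$ an odd integer and $r\geq1$, and $k\geq2r+1$. Choose a counterexample with $r$ minimal.

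\emph{Step 1: $\bar u\one\in K$.} Choose one element $\zeta_\kappa$ in each class $\kappa$. The matrix $u$ is $-1$ on primitive objects and $1$ on the others, so
\[
\bar u\one=\one-\tfrac12y,\qquad y:=4\sum_\kappa\Tr_{E/\QQ}(e_{\zeta_\kappa}).
\]
The coefficients of $2^{k-1}e_{\zeta_\kappa}$ are integers of $E$, because $\delta=2r\leq k-1$. So \eqref{eq:trace2} gives $y\in K$ and $y\equiv2^{k-1}\sum_\kappa e_{\zeta_\kappa}$.

By Lemma \ref{lem:block}, $y$ is supported on $B$. The entries of $2^rs_2$ lie in $\ZZ[\zeta_q]$, which has residue field $\mathbb F_2$. So the same lemma gives, for $Y\in B$,
\[
y_Y\equiv c\,d_Y,\qquad c:=2^{k-1-2r}\sum_\kappa\ \sum_{X\in B,\ \tau_X=\zeta_\kappa}d_X^2 .
\]
If $c\not\equiv0$, then some primitive $X\in B$ has $d_X\not\equiv0$. For this object $y_X\neq0$, so $\bar u_{X,\one}\neq0$. However, $G_{1+q/2}$ is central, so \eqref{eq:conj} shows that $\bar u$ commutes with $t_2^2$. As $\tau_X^2\neq1=\tau_\one^2$, this is a contradiction. Thus $c\equiv0$ and $y\in2K$.

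\emph{Step 2: $\C$ is $C_2$-graded.} The element $J:=\bar u\one$ of $K$ has norm $1$. It satisfies $M_J=\bar u$, so $J^2=\one\neq J$. Also $\langle J,\ell\rangle=\langle\one,\ell\rangle=1$. Hence $J$ is an invertible object of $\Zc(\C)$ of order $2$ whose underlying object is $\one$. Its half-braiding defines a faithful grading $\C=\C_0\oplus\C_1$, with $\dim(\C_0)=2^{r-1}m$, and a corresponding grading of $\Zc(\C)$.

Let $N_0:=\FSexp(\C_0)$. An object of the trivial component of $\Zc(\C)$ restricts to an object of $\Zc(\C_0)$ with the same twist and dimension. By Lemma \ref{lem:descent}, every simple $X\in\Zc(\C)$ satisfies
\[
d_X^2\in\QQ(\zeta_{N_0}),\qquad\theta_X^2d_X\in\QQ(\zeta_{2N_0}).
\]
In particular $\theta_X^4\in\QQ(\zeta_{2N_0})$, so $N\mid8N_0$.

\emph{Step 3: $r=1$.} If $r\geq2$, then $32\mid N$, so $4\mid N_0$. The extension $\QQ(\zeta_{8N_0})/\QQ(\zeta_{N_0})$ is then cyclic and contains $d_X$. As $d_X$ has degree at most $2$ over $\QQ(\zeta_{N_0})$, it lies in $\QQ(\zeta_{2N_0})$. So does $\theta_X^2$, and therefore $N\mid4N_0$. But then $N_0>\dim(\C_0)^2$, contrary to the minimality of $r$.

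\emph{Step 4.} Now $N_0$ is odd and divides $m^2$, while $8N_0\geq N>4m^2$. So $N_0=m^2$. By the odd case, $\C_0\simeq\VecG{G}{\omega}$ with $G$ cyclic and $\omega$ a generator.

For simple $X\in\C_1$, the algebra $X\otimes X^*$ is the sum of the elements of a subgroup $H\subset G$, so $\omega$ is trivial on $H$. As $\omega$ restricts to a generator of $H^3(H,\CC^\times)$, the group $H$ is trivial. Hence $\C$ is pointed. For the canonical spherical structure, $N$ divides $\dim(\C)^2$ by Example \ref{ex:pointed}. Any other spherical structure changes the twists of $\Zc(\C)$ only by signs, and $\dim(\C)$ is even, so the same divisibility holds. This contradicts $N>\dim(\C)^2$.
\end{proof}

\end{document}
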